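\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Maximal planar networks with optimal clustering coefficient and arbitrary power-law exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article, we determine how large the clustering coefficient $C$ of a planar network can be. We prove that every planar network with $N\geq5$ nodes and average degree $\langle k\rangle$ obeys $6C+\langle k\rangle\leq 11-10/N$. For maximal planar networks this gives the sharp limit $5/6$, compared with $0.769$ for random Apollonian networks and $0.828$ for deterministic ones. For $N\geq 10^4$ and $\langle k\rangle\geq5$, we find the exact maximum of $C$ and all the networks that attain it. We also introduce a growing rule whose products, named {\bf Random Spindle Networks} (RSN), are maximal planar, have logarithmic diameter, and have independently adjustable degree exponent $\gamma$ and clustering coefficient. The rule and the bounds match: a scale-free sequence of maximal planar networks with exponent $\gamma$ and limiting clustering coefficient $C$ exists if and only if $\gamma>2$ and $2/5<C<5/6$.
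\end{abstract}

\maketitle

\section{Introduction}

Two features recur in networks of very different origin: the small-world effect \cite{WS} and a power-law degree distribution \cite{BA}. Some networks must in addition be drawn in the plane without crossings. Single-layer circuits, contact networks of disk packings \cite{Doye} and the graphs used to filter correlation data \cite{PMFG} are examples. It is natural to ask how far the two features are compatible with planarity.

All networks below are simple. We write $N$ for the order (the number of nodes), $M$ for the number of edges, $\langle k\rangle=2M/N$ for the average degree, and $N_k$ for the number of nodes of degree $k$. If node $x$ has degree $k(x)$ and there are $E(x)$ edges among its neighbors, its clustering coefficient is
\begin{equation}
C(x)=\frac{2E(x)}{k(x)(k(x)-1)} .
\end{equation}
For $k(x)<2$, any value in $[0,1]$ may be used. The clustering coefficient $C$ of the network is the mean of $C(x)$ over all nodes. We call a sequence of networks with $N\to\infty$ scale-free with exponent $\gamma$ if $N_k/N\to p(k)$ for every $k$, and $k^{\gamma}p(k)$ has a finite positive limit as $k\to\infty$.

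Zhou, Yan and Wang \cite{ZYW} showed that a very simple rule gives maximal planar networks with large clustering coefficient, power-law degrees and small distances. Their Random Apollonian Networks (RAN) grow by placing a new node in a random triangular face and linking it to the three corners. They obtained $\gamma=3$ and, in a continuum approximation, $C\approx0.74$. The exact degree distribution was derived later \cite{Wu,FT,KKV}, and it gives $C\approx0.769$. The typical distance is asymptotic to $\frac{6}{11}\ln N$ \cite{AM}, and the diameter to about $1.668\ln N$ \cite{Ebr,KKV}. The deterministic Apollonian network \cite{Andrade,Doye} has the larger value $C\approx0.828$. Further maximal planar models include evolving Apollonian networks \cite{EAN}, Sierpinski networks \cite{Sier}, networks of glued polyhedra \cite{Song} and weighted Apollonian growth \cite{Haslett}. To our knowledge, $0.828$ is the largest value established for a scale-free model of this kind, and the best possible value has not been determined.

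Another line of work maximizes $C$ without the planarity constraint, among graphs with given numbers of nodes and edges \cite{Koizuka,Barm} or among connected regular and subcubic graphs \cite{Gentner}. For planar graphs, the largest number of triangles is known to be $3N-8$ \cite{HS}. That result does not locate the maximum of $C$, since random and deterministic Apollonian networks both have $3N-8$ triangles.

In this article, we solve the optimization problem for planar networks. We prove the inequality
\begin{equation}
6C+\langle k\rangle<11
\end{equation}
for all planar networks (Theorem 1), and find the optimal ones exactly when $N\geq10^4$ and $\langle k\rangle\geq5$ (Theorem 2). We then show that the pairs $(\gamma,C)$ available to scale-free maximal planar networks form exactly the region $(2,\infty)\times(2/5,5/6)$ (Theorem 3). One growing rule reaches every point of this region with logarithmic diameter. In particular, it exceeds the Apollonian value $0.828$ for every $\gamma>2$.

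The article is arranged as follows. Section II collects the facts on maximal planar networks that we need. Section III describes the growing rule, and Section IV gives its statistical characteristics. Section V contains the three theorems, and Section VI concludes. The longer arguments are given in full in the appendices.

\section{Brief review of maximal planar networks}

The following facts are standard \cite{Diestel}. A maximal planar network with $N\geq4$ has $3N-6$ edges, all its faces are triangles, and all its degrees are at least 3. The neighbors of each node form a cycle around it. Two nodes of degree 3 are adjacent only when $N=4$. Every planar network can be made maximal planar by adding edges. We regard the networks as drawn on the sphere.

In a planar network, a node of degree $k\geq2$ and its neighbors span at most $3k-3$ edges, so $E(x)\leq2k-3$. Hence
\begin{equation}
C(x)\leq f(k(x)),\qquad f(k)=\frac{4k-6}{k(k-1)}=\frac6k-\frac2{k-1},
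\label{upper}
\end{equation}
where we put $f(0)=f(1)=1$. Note that $f(2)=f(3)=1$, $f(4)=5/6$ and $f(k)<4/k$. In a maximal planar network, the cycle of neighbors also gives
\begin{equation}
C(x)\geq\frac{2}{k(x)-1}.
\label{lower}
\end{equation}

A triangle in a maximal planar network has two sides. We call the set of nodes lying strictly on one side a {\bf patch}, and the three nodes of the triangle its corners. An {\bf apex} is a node of the patch linked to all three corners. It divides the rest of the patch into three smaller patches, which may be empty. We call the network {\bf stacked} if every nonempty patch has an apex.

A stacked network can thus be grown from any one of its faces by repeatedly inserting a node of degree 3 into a triangle. This has two consequences. First, $E(x)=2k(x)-3$ for every node, because each new neighbor of $x$ brings two new edges among its neighbors \cite{ZYW}. Second, $N_3\geq2$ when $N\geq4$. Indeed, the last inserted node has degree 3, and growing the network again from a face containing that node produces another one.

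The {\bf spindle} of order $N$ consists of two adjacent nodes, the hubs, both linked to every node of a path with $N-2$ nodes. It is the normal form in Wagner's theorem on edge flips \cite{Wagner}. The inner nodes of the path have degree 4 and $C(x)=5/6$, so $C\to5/6$ as $N\to\infty$. The spindle itself is not scale-free.

\section{Random Spindle Networks}

The rule combines two known ideas: gluing polyhedra along triangular faces \cite{Song}, and Simon's mechanism of proportional growth \cite{Simon}.

Take a maximal planar network, called the core, with three marked faces. In each marked face $xyz$, draw a triangle $x'y'z'$ and link $x'$ to $y,z$, link $y'$ to $x,z$, and link $z'$ to $x,y$. We call the three new triangles {\bf ports} and the resulting network a {\bf module}. We use two types of module.

{\it Type I.} The core is a spindle with path $u_1,\dots,u_{j+3}$, and the marked faces are the three faces at $u_1$. The $j$ nodes $u_3,\dots,u_{j+2}$ are called active. They have degree 4 and $C(x)=5/6$. Both hubs have degree $j+8$.

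{\it Type II.} The core is an octahedron whose faces are each divided into $r^2$ triangles of the triangular lattice. It has $4r^2+2$ nodes. Any three fixed faces are marked.

To attach a module to a network, we identify one of its ports with a free port of the network and draw the module inside that face. The common port is then used, and the other two ports of the module are free.

Fix $\gamma>2$, integers $m,r\geq1$ and a real number $\beta\geq0$. Put
\begin{equation}
\alpha=\frac{\gamma-2}{m},\qquad Z=1+\alpha+\beta .
\end{equation}
A random spindle network starts from one type I module with $m$ active nodes and three free ports. At each time step, one of three operations is chosen independently.

(i) With probability $1/Z$, an active node $u_i$ is picked uniformly from the whole network. A new active node is placed on the edge $u_iu_{i+1}$ and linked to the two hubs of that module.

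(ii) With probability $\alpha/Z$, a type I module with $m$ active nodes is attached to a uniformly chosen free port.

(iii) With probability $\beta/Z$, a type II module is attached to a uniformly chosen free port.

Each operation keeps the network maximal planar. The three operations add $1$, $m+11$ and $n_r=4r^2+8$ nodes, respectively. Attaching a module changes neither the degree nor the clustering coefficient of any core node. For a port node, these two quantities depend only on whether its port is free or used.

\section{Statistical characteristics of Random Spindle Networks}

All limits in this section hold almost surely as the number $t$ of steps tends to infinity.

\subsection{The scale-free property}

Let $J(t)$ be the number of active nodes. Since $1+\alpha m=\gamma-1$, the strong law of large numbers gives
\begin{equation}
\frac{J(t)}{t}\to\frac{\gamma-1}{Z},\qquad \frac{N(t)}{t}\to\frac DZ,
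\label{lln}
\end{equation}
where $D=\gamma-1+11\alpha+\beta n_r$.

Let $R_j(t)$ be the number of type I modules with $j$ active nodes, so that $R_j=0$ for $j<m$. Given the history $\mathcal F_t$, its expected increment is
\begin{equation}
\mathbb E[\Delta R_j\mid\mathcal F_t]=\frac{\alpha}{Z}\mathbf 1_{\{j=m\}}+\frac{(j-1)R_{j-1}-jR_j}{ZJ(t)} .
\label{rate}
\end{equation}
It follows (see {\bf Appendix A}) that $R_j(t)/t\to\alpha\rho_j/Z$ for $j\geq m$, where
\begin{equation}
\rho_j=(\gamma-1)\frac{\Gamma(m+\gamma-1)\Gamma(j)}{\Gamma(m)\Gamma(j+\gamma)},\qquad\sum_{j\geq m}\rho_j=1 .
\label{rho}
\end{equation}

A network with $n$ modules has $n-1$ used ports and $n+2$ free ports. Thus, up to a bounded error, each $N_k$ is a fixed linear combination of $J$, $R_{k-8}$ and the numbers of modules of the two types. So $N_k/N$ has a limit $p(k)$. Only hubs have degree above 12. For $k\geq\max\{13,m+8\}$ we therefore obtain
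\begin{equation}
p(k)=\frac{2\alpha}{D}\rho_{k-8},
\end{equation}
which is asymptotic to a positive multiple of $k^{-\gamma}$. The exponent does not depend on $m$, $r$ or $\beta$.

\subsection{The small-world effect}

We first compute the clustering coefficient. For bookkeeping, assign to each module the nodes of one used port and one free port. This miscounts only a bounded number of nodes.

A type I module with $j$ active nodes then contributes $5j/6+\sigma_j$ to $\sum_xC(x)$. Here $\sigma_j\in[0,11]$ comes from its five inactive core nodes and its six port nodes. A type II module contributes a constant $\tau_r$. All but $O(r)$ of its nodes have $k(x)=E(x)=6$, so
\begin{equation}
\tau_r/n_r\to2/5\quad\text{as }r\to\infty .
\label{lattice}
\end{equation}

The proportions of type I modules with $j$ active nodes converge to the probability distribution $(\rho_j)$, and the $\sigma_j$ are bounded. Hence the average of $\sigma_j$ over these modules tends to $\bar\sigma=\sum_j\rho_j\sigma_j\in[0,11]$, which does not depend on $\beta$. Together with Eq.~(\ref{lln}), this gives
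\begin{equation}
C\to C_\infty=\frac{\frac56(\gamma-1)+\alpha\bar\sigma+\beta\tau_r}{\gamma-1+11\alpha+\beta n_r}.
\label{Cinf}
\end{equation}
Since $\alpha/(\gamma-1)<1/m$, we have
\begin{equation}
C_\infty\geq\frac56\cdot\frac{m}{m+11}\qquad\text{for }\beta=0 .
\label{Cbig}
\end{equation}
For example, $m=4000$ and $\beta=0$ give $C_\infty>0.831$ for every $\gamma>2$.

The diameter of RSN, and therefore the average distance, is $O(\ln N)$. This is also proved in {\bf Appendix A}.

\section{The limit imposed by planarity}

We now show that no planar construction can do better. For $k\geq3$, define
\begin{equation}
h(k)=6f(k)-5=\frac{36}{k}-\frac{12}{k-1}-5 .
\end{equation}
Thus $h(3)=1$, $h(4)=0$, $h(5)=-4/5$ and $h(k)<24/k-5$. The differences are
\begin{equation}
\delta(k)=h(k)-h(k+1)=\frac{24(k-2)}{k(k^2-1)} .
\end{equation}
They satisfy $\delta(3)=1$ and $\delta(k+1)/\delta(k)=(k-1)^2/(k^2-4)<1$. So $h$ is decreasing and convex.

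For a maximal planar network $T$, put
\begin{equation}
S(T)=\sum_xh(k(x)).
\end{equation}
The spindle has $S=-8+12f(N-1)$. Everything rests on the next two statements.

\medskip\noindent{\bf Proposition 1:} {\it Every maximal planar network $T$ with $N\geq5$ satisfies}
\begin{equation}
S(T)\leq2\quad\text{\it and}\quad S(T)+\frac{N_3}{40}\leq\frac{41}{20}.
\label{prop1}
\end{equation}

\noindent{\bf Proposition 2:} {\it If $N\geq10^4$ and the maximal planar network $T$ is not a spindle, then $S(T)<-8$.}
\medskip

Their proofs have two main steps. A flip that carries whole patches along with it reduces the problem to stacked networks ({\bf Appendix B}). An induction over patches then bounds $S$ ({\bf Appendices C} and {\bf D}). The induction has little room to spare, because the deterministic Apollonian network comes within about $0.005$ of $5/6$ with an entirely different degree distribution.

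\subsection{The upper bound}

\noindent{\bf Theorem 1:} {\it Every planar network with $N\geq5$ satisfies
\begin{equation}
6C+\langle k\rangle\leq11-\frac{10}{N}.
\end{equation}
In particular, every maximal planar network with $N\geq5$ has $C\leq\frac56+\frac1{3N}$.}

\smallskip\noindent{\it Proof.} Let $\psi(k)=6f(k)+k$. Its increments equal 1 for $k\leq2$ and $1-\delta(k)\geq0$ for $k\geq3$, so $\psi$ is nondecreasing. Complete the given network $G$ to a maximal planar network $T$ by adding edges. By Eq.~(\ref{upper}),
\begin{eqnarray}
N(6C+\langle k\rangle)&\leq&\sum_x\psi(k_G(x))\leq\sum_x\psi(k_T(x))\nonumber\\
&=&11N-12+S(T),
\label{chain}
\end{eqnarray}
where we used $\sum_xk_T(x)=6N-12$. Now apply $S(T)\leq2$. The last claim follows from $\langle k\rangle=6-12/N$. $\blacksquare$

\subsection{The optimal networks}

A {\bf broken spindle} is a spindle from which some edges of the path have been deleted, so that $q\geq1$ paths remain, each with at least two nodes. It has $M=3N-5-q$ edges. Every $q$ with $1\leq q\leq(N-2)/2$ is possible.

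\medskip\noindent{\bf Theorem 2:} {\it Let $N\geq10^4$ and $5N/2-4\leq M\leq3N-6$, and put $q=3N-5-M$. Among planar networks with $N$ nodes and $M$ edges, the largest clustering coefficient is
\begin{equation}
\frac56+\frac{q-5}{3N}+\frac{4(2N-4-q)}{N(N-1)(N-2)} .
\label{exact}
\end{equation}
It is attained precisely by the broken spindles with $q$ paths. In particular, the spindle is the unique optimal maximal planar network.}

\smallskip\noindent{\it Proof.} In a broken spindle, the $2q$ path ends have $C(x)=1$, the other path nodes have $C(x)=5/6$, and each hub has $E(x)=2N-4-q$. This gives the value (\ref{exact}). Every path node has $6C(x)+k(x)=9$, and each hub has $6C(x)+k(x)>N-1$. Therefore
\begin{equation}
N(6C+\langle k\rangle)>11N-20 .
\label{near}
\end{equation}

Let $G$ be a planar network with the same $N$ and $M$ whose clustering coefficient is at least (\ref{exact}). Then $G$ also satisfies (\ref{near}). Complete it to a maximal planar network $T$. By Eq.~(\ref{chain}) we have $S(T)>-8$, so $T$ is a spindle by Proposition 2. Using Eqs.~(\ref{chain}) and (\ref{near}) again,
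\begin{equation}
\sum_x\big[\psi(k_T(x))-\psi(k_G(x))\big]<12f(N-1)<\frac12 .
\end{equation}
All terms on the left are nonnegative. A hub that lost an edge would contribute at least $1-\delta(N-2)>1/2$. A path node whose degree fell below 3 would contribute at least 1. So only path edges are missing from $G$, and each path node keeps one of them. Hence $G$ is a broken spindle, and $M$ fixes its number of paths. $\blacksquare$
\medskip

For $2N-3\leq M<5N/2-4$, one can link two adjacent hubs to paths of one or two nodes, which gives $C\geq1-2/N$. Consequently, when $\langle k\rangle\to d\in[4,6]$, the largest limiting clustering coefficient of planar networks is
\begin{equation}
\min\Big\{1,\ \frac{11-d}{6}\Big\}.
\end{equation}

Some lower bound on $N$ is needed in Theorem 2. The tetrahedron with a node inserted in each face has $N=8$ and $C=4/5$, while the spindle of order 8 has $C=67/84<4/5$.

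\subsection{The possible exponents and clustering coefficients}

\noindent{\bf Theorem 3:} {\it A scale-free sequence of maximal planar networks with exponent $\gamma$ and clustering coefficient tending to $C_0$ exists if and only if
\begin{equation}
\gamma>2\quad\text{and}\quad\frac25<C_0<\frac56 .
\end{equation}
Every such pair is realized almost surely by RSN with suitable parameters, and so with diameter $O(\ln N)$.}

\smallskip\noindent{\it Proof.} We begin with necessity. Fatou's lemma gives $\sum_kkp(k)\leq6$, which forces $\gamma>2$.

Since $h(k)\leq-4/5$ for $k\geq5$, we have
\[
S\leq N_3-\tfrac45(N-N_3-N_4).
\]
Add this inequality with weight $1/73$ to $S\leq41/20-N_3/40$ with weight $72/73$. The result is $S\leq3-\frac4{365}(N-N_4)$. Equation (\ref{upper}) gives $C\leq5/6+S/(6N)$, so
\begin{equation}
C\leq\frac56-\frac1{548}\Big(1-\frac{N_4}{N}\Big)+\frac1{2N}.
\label{stab1}
\end{equation}

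For the other side, use the identity
\[
\frac2{k-1}=\frac25-\frac{2(k-6)}{25}+\frac{2(k-6)^2}{25(k-1)} .
\]
Its last term is at least $1/75$ for every integer $k\geq3$ other than 6. Sum over the nodes, using Eq.~(\ref{lower}) and $\sum_x(k(x)-6)=-12$. We obtain
\begin{equation}
C\geq\frac25+\frac1{75}\Big(1-\frac{N_6}{N}\Big).
\label{stab2}
\end{equation}
A scale-free sequence has $p(k)>0$ for large $k$, and hence $p(4)<1$ and $p(6)<1$. Thus (\ref{stab1}) and (\ref{stab2}) give $2/5<C_0<5/6$.

For sufficiency, fix $\gamma>2$ and $C_0\in(2/5,5/6)$. By Eq.~(\ref{Cbig}), we can choose $m$ so that $C_\infty>C_0$ at $\beta=0$. By Eq.~(\ref{lattice}), we can choose $r$ so that $\tau_r/n_r<C_0$. The expression (\ref{Cinf}) is continuous in $\beta$ and tends to $\tau_r/n_r$ as $\beta\to\infty$. It therefore equals $C_0$ for some $\beta>0$. Section IV supplies the exponent and the diameter. $\blacksquare$

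\section{Conclusions}

We have shown that planarity imposes the sharp constraint $6C+\langle k\rangle<11$. Beyond average degree 5, each further unit of average degree lowers the best attainable clustering coefficient by $1/6$, down to $5/6$ for maximal planar networks.

Requiring a power law and a logarithmic diameter does not lower this supremum. Random spindle networks approach it for every exponent $\gamma>2$, and they realize every pair $(\gamma,C)$ that a scale-free maximal planar sequence can have. By Eq.~(\ref{stab1}), the approach to $5/6$ requires almost all nodes to have degree 4. This explains why Apollonian networks, in which a positive fraction of the nodes have degree 3, stay below it.

We have not tried to optimize the threshold $10^4$ in Theorem 2, and the exact optimum at smaller orders is left open. The corresponding questions for surfaces of higher genus are also not treated here.

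\appendix

\section{Details for random spindle networks}

We use a standard fact about recursions, with its short proof.

\medskip\noindent{\bf Lemma 1:} {\it Let $X_t$ be an adapted process with bounded increments. Suppose that $\mathbb E[X_{t+1}-X_t\mid\mathcal F_t]=\xi_t-\eta_tX_t/t$, where $\xi_t\to\xi$ and $\eta_t\to\eta\geq0$ almost surely. Then $X_t/t\to\xi/(1+\eta)$ almost surely.}

\smallskip\noindent{\it Proof.} Write $X_t$ as its predictable part $X_t'$ plus a martingale with bounded increments. The martingale is $o(t)$ almost surely, by the Azuma--Hoeffding inequality and the Borel--Cantelli lemma. Since $X_t/t$ is bounded,
\[
X'_{t+1}-X'_t=\xi-\eta X'_t/t+o(1).
\]
So $e_t=X_t'-\xi t/(1+\eta)$ obeys $e_{t+1}=(1-\eta/t)e_t+o(1)$. For $t\geq\eta$ this gives $|e_{t+1}|\leq|e_t|+o(1)$, and hence $e_t=o(t)$. $\blacksquare$
\medskip

Apply the lemma to Eq.~(\ref{rate}) for $j=m,m+1,\dots$ in turn. By Eq.~(\ref{lln}), $\eta=j/(\gamma-1)$. We find $R_j/t\to\alpha\rho_j/Z$ with
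\begin{equation}
\rho_m=\frac{\gamma-1}{m+\gamma-1},\qquad\rho_j=\frac{j-1}{j+\gamma-1}\rho_{j-1}.
\end{equation}
The solution is the expression in Eq.~(\ref{rho}). It can be written as $\rho_j=B_j-B_{j+1}$, where
\[
B_j=\frac{\Gamma(m+\gamma-1)\Gamma(j)}{\Gamma(m)\Gamma(j+\gamma-1)}.
\]
Since $B_m=1$ and $B_j\to0$, the $\rho_j$ sum to 1.

We turn to distances. The modules form a tree rooted at the first module. Let $H_n$ be its height when there are $n$ modules. We bound it by the usual exponential weighting for random search trees. Give weight $2^\ell$ to each free port of a module at depth $\ell$, and let $Y_n$ be the total weight, so that $Y_1=3$.

An attachment chooses one of the $n+2$ free ports uniformly and replaces it by two ports of twice its weight. Thus $\mathbb EY_{n+1}=(1+3/(n+2))\mathbb EY_n$, and
\begin{equation}
\mathbb EY_n=\frac{(n+2)(n+3)(n+4)}{20}.
\end{equation}
A deepest module has a free port, so $2^{H_n}\leq Y_n$. Markov's inequality gives $\mathbb P(H_n\geq5\log_2n)=O(n^{-2})$. Hence, almost surely, $H_n<5\log_2n$ for all large $n$.

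Every node of a type I module is a hub or a neighbor of a hub, and a type II module has fixed size. All modules therefore have diameter at most a constant $d_r$. The whole network has diameter at most $d_r(2H_n+1)=O(\ln N)$.

\section{Reduction to stacked networks}

For a patch $X$ and one of its corners $x$, let $y_X(x)$ be the number of neighbors of $x$ in $X$. A {\bf transfer} from node $v$ to a different node $b$, allowed when $k(v)\leq k(b)$, lowers $k(v)$ and raises $k(b)$ by the same integer $s\geq1$.

\medskip\noindent{\bf Lemma 2:} {\it Let $T$ be a maximal planar network that is not stacked. There is a maximal planar network on the same nodes whose degrees are obtained from those of $T$ by two transfers involving four distinct nodes.}

\smallskip\noindent{\it Proof.} Take a nonempty patch $X$ without an apex, and let $x,y,z$ be its corners. Consider the maximal planar subnetworks of $T$ that consist of the triangle $xyz$ and at least one node of $X$, with no other nodes. The subnetwork induced by $X\cup\{x,y,z\}$ is one of them. Let $Q$ be one of smallest order. It has at least five nodes, because $X$ has no apex.

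Every triangle of $Q$ bounds a face of $Q$. Otherwise some triangle, necessarily different from $xyz$, has nodes of $Q$ on both sides. Deleting the nodes on the side away from the face $xyz$ would give a smaller subnetwork of the same kind. The network $T$ is recovered from $Q$ by filling each face with a patch, possibly empty.

Below, $k$ denotes the degree in $T$. Choose an edge $va$ of $Q$ that minimizes $k(v)+k(a)$, and let $vab$ and $vad$ be the two faces of $Q$ beside it. Comparison with the edges $ab$ and $vd$ gives
\begin{equation}
k(v)\leq k(b),\qquad k(a)\leq k(d).
\end{equation}
The nodes $b$ and $d$ are not adjacent in $Q$. If they were, $vbd$ and $abd$ would also be faces, and $Q$ would have only four nodes. They are not adjacent in $T$ either, since all faces of $Q$ are triangles.

Let $X_1$ and $X_2$ be the patches of $T$ in $vab$ and $vad$. Replace the edge $va$ by $bd$. Draw $X_1$ in the new triangle $vbd$, with $d$ taking over the role of the corner $a$. Draw $X_2$ in the new triangle $abd$, with $b$ taking over the role of the corner $v$. The result is again a simple maximal planar network.

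In this operation, $v$ loses $1+y_{X_2}(v)$ neighbors and $b$ gains as many. Likewise, $a$ loses $1+y_{X_1}(a)$ neighbors and $d$ gains as many. No other degree changes. $\blacksquare$
\medskip

A transfer strictly increases $\sum_xk(x)^2$. Repeated use of Lemma 2 therefore ends at a stacked network of the same order. A transfer never decreases $\sum_x\varphi(k(x))$ if $\varphi$ is convex on the integers $k\geq3$. So an upper bound on such a sum for stacked networks holds for all maximal planar networks of that order.

\section{Proof of Proposition 1}

Put $g(3)=41/40$ and $g(k)=h(k)$ for $k\geq4$. The function $g$ is decreasing and convex, and
\[
\sum_xg(k(x))=S+N_3/40 .
\]
For a patch $X$, let $\mu(X)$ be the least value of $y_X$ over its three corners. Define the nondecreasing function
\begin{equation}
\Phi(\mu)=\begin{cases}
0,&\mu=0,\\
1.025,&\mu=1,\\
1.25,&\mu=2,\\
1.675,&3\leq\mu\leq6,\\
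2,&\mu\geq7.
\end{cases}
\end{equation}

\noindent{\bf Lemma 3:} {\it Every patch $X$ of a stacked network satisfies $\sum_{x\in X}g(k(x))\leq\Phi(\mu(X))$.}

\smallskip\noindent{\it Proof.} We use induction on $|X|$. The claim is trivial for the empty patch. Otherwise let $z$ be an apex, and let $\mu_1\leq\mu_2\leq\mu_3$ be the values of $\mu$ for the three smaller patches.

The node $z$ is a corner of all three, and each corner of $X$ is a corner of two of them and is linked to $z$. Hence
\[
k(z)\geq3+\mu_1+\mu_2+\mu_3,\qquad\mu(X)\geq1+\mu_1+\mu_2 .
\]
By the induction hypothesis and monotonicity, it suffices to check that
\begin{equation}
\sum_{i=1}^3\Phi(\mu_i)+g(3+\mu_1+\mu_2+\mu_3)\leq\Phi(1+\mu_1+\mu_2).
\label{key}
\end{equation}
Round each $\mu_i$ down to an element of $\{0,1,2,3,7\}$. This leaves $\Phi(\mu_i)$ unchanged, so it cannot decrease the left side or increase the right side. The 35 remaining cases are listed in Table~\ref{tab}, and (\ref{key}) holds in each of them. $\blacksquare$

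\begin{table}
\caption{\label{tab}The two sides of inequality (\ref{key}). The five middle columns give the left side, rounded upward to three decimals. The last column gives the right side exactly.}
\begin{ruledtabular}
\begin{tabular}{c|ccccc|c}
$(\mu_1,\mu_2)$&$\mu_3=0$&1&2&3&7&right side\\ \hline
(0,0)&1.025&1.025&0.450&0.275&$-0.733$&1.025\\
(0,1)&&1.250&0.875&0.843&0.098&1.250\\
(0,2)&&&0.643&0.711&0.160&1.675\\
(0,3)&&&&0.850&0.445&1.675\\
(0,7)&&&&&0.368&2\\
(1,1)&&1.675&1.443&1.511&0.960&1.675\\
(1,2)&&&1.311&1.450&1.045&1.675\\
(1,3)&&&&1.642&1.349&1.675\\
(1,7)&&&&&1.320&2\\
(2,2)&&&1.250&1.442&1.149&1.675\\
(2,3)&&&&1.673&1.468&1.675\\
(2,7)&&&&&1.479&2\\
(3,3)&&&&1.935&1.800&2\\
(3,7)&&&&&1.844&2\\
(7,7)&&&&&1.979&2\\
\end{tabular}
\end{ruledtabular}
\end{table}

\medskip
Now let $T$ be stacked with $N\geq5$. Choose a face, and let $X$ be the patch formed by all the other nodes. Each corner $x$ has degree $2+y_X(x)$.

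If $\mu(X)\geq2$, all corners have degree at least 4, so $\sum_xg(k(x))\leq\Phi(\mu(X))\leq2$. If $\mu(X)=1$, exactly one corner has degree 3, since two such nodes cannot be adjacent. Then $\sum_xg(k(x))\leq\Phi(1)+g(3)=41/20$.

This proves the second inequality in (\ref{prop1}) for stacked networks. The first follows because they have $N_3\geq2$. Since $g$ and $h$ are convex, Appendix B extends both inequalities to all maximal planar networks. $\blacksquare$

\section{Proof of Proposition 2}

Call a patch with corners $u,a,b$ a {\bf chain} from $u$ if it is a path whose nodes are all linked to $a$ and $b$, with only the first node linked to $u$. The degrees along a chain are $4,\dots,4,3$, so the sum of $h$ over it equals 1.

\medskip\noindent{\bf Lemma 4:} {\it In a stacked network, let $X$ be a patch with corners $u,a,b$ and $y_X(u)=1$. Then either $X$ is a chain from $u$, or $\sum_{x\in X}h(k(x))\leq0.45$.}

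\smallskip\noindent{\it Proof.} We use induction on $|X|$. Let $z$ be an apex. The smaller patches in $uza$ and $uzb$ are empty, since an apex of either would be a second neighbor of $u$. Let $X'$ be the patch in $zab$ and put $y=y_{X'}(z)$, so that $k(z)=3+y$.

If $y=0$, then $X=\{z\}$ is a chain. If $y=1$, then $h(k(z))=0$, and the claim follows from the induction hypothesis for $X'$. If $y\geq2$, we use $h\leq g$, $\mu(X')\leq y$ and Lemma 3. They bound the sum by $\Phi(y)+g(3+y)$, which is at most $0.45$ by the first row of Table~\ref{tab}. $\blacksquare$
\medskip

{\it Stacked networks.} Suppose that $T$ is stacked, is not a spindle, and has $N\geq10^4$ and $S(T)\geq-8$. Proposition 1 gives $N_3\leq402$, and therefore
\begin{equation}
\sum_{k\geq5}|h(k)|N_k=N_3-S(T)\leq410 .
\label{few}
\end{equation}

Let $u$ be a node of degree 4. Since $E(u)=5$, two opposite nodes $a,b$ on its cycle of neighbors are linked. Both patches of the triangle $uab$ contain exactly one neighbor of $u$. The degrees of $a$ and $b$ are at least 5. Indeed, if $k(a)=4$, each patch would contain just one neighbor of $u$ and one of $a$. It would then consist of its apex alone, giving $N=5$. The same applies to $b$.

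The two patches are not both chains from $u$, because $T$ is not a spindle. By Lemma 4,
\begin{equation}
S(T)\leq1.45+h(k(a))+h(k(b)).
\end{equation}
If $k(a)$ and $k(b)$ were both at least 88, the right side would be less than $1.45-10+48/88<-8$. Hence every node of degree 4 has a neighbor whose degree lies between 5 and 87, and
\[
N_4\leq\sum_{k=5}^{87}kN_k .
\]

For $5\leq k\leq87$ we have $k+1\leq19|h(k)|$. As $|h|$ is concave on this range, it is enough to check the endpoints, where $|h(5)|=4/5$ and $|h(87)|>5-24/87$. For $k\geq88$ we trivially have $1\leq19|h(k)|$. By Eq.~(\ref{few}),
\begin{eqnarray}
N&\leq&N_3+\sum_{k=5}^{87}(k+1)N_k+\sum_{k\geq88}N_k\nonumber\\
&\leq&402+19\times410=8192,
\end{eqnarray}
a contradiction. This proves the proposition for stacked networks.

{\it Other networks.} Let $T$ be not stacked, and apply Lemma 2 until a stacked network $T^*$ is reached. No step decreases $S$. If $T^*$ is not a spindle, then $S(T)\leq S(T^*)<-8$.

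Suppose that $T^*$ is a spindle. Consider one transfer of the last step, say of $s$ units from $v$ to $b$, and write $k^*$ for degrees in $T^*$. Since $k^*(b)\geq k^*(v)+2$, the node $b$ is a hub and $v$ is a path node. So $k^*(b)=N-1$ and $k^*(v)\leq4$. This transfer raises $S$ by
\begin{equation}
\sum_{i=0}^{s-1}\big[\delta(k^*(v)+i)-\delta(k^*(b)-1-i)\big].
\end{equation}
Every term is positive, because $k^*(v)+s\leq k^*(b)-s$. The first term is at least $\delta(4)-\delta(N-2)>0.7$. Consequently
\[
S(T)<-8+12f(N-1)-0.7<-8,
\]
which completes the proof. $\blacksquare$

\end{document}
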